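\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\be}{\mathbf e}
\newcommand{\bR}{\mathbf R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp weak convergence rates for temporal approximations of stochastic wave equations with multiplicative white noise}
\author{Claude}
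\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak order of the exponential Euler scheme for the one-dimensional stochastic wave equation with multiplicative space-time white noise. For nonlinear $C^2$ coefficients and test functions with Lipschitz gradient, the weak error after $N$ steps is $O(N^{-1})$. For the hyperbolic Anderson model we prove a matching lower bound, which confirms a conjecture of Cox, Jentzen, and Lindner. For $C^4$ coefficients we show that the first-order term is caused entirely by a time shift of half a step. Once this shift is undone, the weak error is $O(N^{-2}\log N)$, which is sharp, and the error in the quadratic Wasserstein distance is $O(N^{-1}\sqrt{\log N})$. No ellipticity is assumed. The proof expresses the weak error as a quadrature error and estimates it in characteristic coordinates.
\end{abstract}

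\tableofcontents

\section{Introduction}

This article concerns time discretisations of the stochastic wave equation
\[
\partial_t^2u=\partial_x^2u+f(u)+\sigma(u)\dot W,\qquad u(t,0)=u(t,1)=0,
\]
on the unit interval, where $\dot W$ is space-time white noise. For $f=0$ and affine $\sigma$ this is the hyperbolic Anderson model. A numerical scheme may be judged by its strong error, which compares random variables, or by its weak error, which compares their laws and is the bias of a Monte Carlo computation.

The strong rate for this equation is $1/2$, up to arbitrarily small losses in some of the results; see \cite{ACLW,CQ,Walsh06,Wang}. Weak rates for additive noise are given in \cite{KLP,KLL,Wang}. For multiplicative noise, discretisations of the space variable and of the noise are treated in \cite{HM,JJW}, and lower bounds for spatial discretisations are given in \cite{JJWlower}.

For time discretisations with multiplicative white noise, the best result known to us is due to Cox, Jentzen \& Lindner \cite[Theorem 1.1]{CJL}. They bound the weak error of the exponential Euler scheme by $C_\delta N^{-1+\delta}$, for every $\delta>0$, for the hyperbolic Anderson model and test functions with four bounded derivatives. They conjecture that this rate is essentially optimal, and they leave nonlinear $\sigma$ open. Recently Cui, Jin, Liu \& Sheng \cite{CJLS} obtained an error expansion of Talay--Tubaro type \cite{TT}, an example with weak order exactly one, and an extrapolated method of order $\alpha\in(1,2]$. Their results require trace-class noise and spatial regularity $\alpha>1$. There the strong order is already one, and white noise is excluded. Our main result is as follows.

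\begin{theorem}\label{thm:main}
Let $T>0$, $H=L^2((0,1))$, $\bH_0=H\times H^{-1}((0,1))$, $\bH_1=H^1_0((0,1))\times H$, and let $\bA(v,w)=(w,v'')$ with domain $\bH_1$. Let $W$ be an $\id_H$-cylindrical Wiener process with respect to a filtration $(\mathbb F_t)$ satisfying the usual conditions, and let $\xi$ be $\mathbb F_0$-measurable with $\E\|\xi\|_{\bH_1}^6<\infty$. Let $f,\sigma\in C^2(\R)$ have bounded first and second derivatives, put $\mathbf F(v,w)=(0,f(v))$ and $\mathbf B(v,w)\psi=(0,\sigma(v)\psi)$, and let $X$ be the mild solution of
\[
dX_t=(\bA X_t+\mathbf F(X_t))\,dt+\mathbf B(X_t)\,dW_t,\qquad X_0=\xi.
\]
For $N\ge2$ and $\tau=T/N$ consider the exponential Euler recursion
\begin{equation}\label{eq:euler}
Y_{n+1}=e^{\tau\bA}\Big(Y_n+\tau\mathbf F(Y_n)+\int_{n\tau}^{(n+1)\tau}\mathbf B(Y_n)\,dW_s\Big).
\end{equation}
Let $Y^N$ be the value of $Y_N$ for $Y_0=\xi$, and let $Z^N$ be the value of $e^{-\tau\bA/2}Y_N$ for $Y_0=e^{\tau\bA/2}\xi$. For $\varphi\in C^1(\bH_0,\R)$ put $[\varphi]=\|\varphi'(0)\|+\operatorname{Lip}(\varphi')$. Then there is $C<\infty$ such that for all $N\ge2$ and all $\varphi$ with $[\varphi]<\infty$
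\begin{enumerate}[(i)]
\item it holds that $|\E\varphi(Y^N)-\E\varphi(X_T)|\le C[\varphi]N^{-1}$.
\end{enumerate}
If $f,\sigma\in C^4(\R)$ have bounded derivatives of orders one to four, then moreover
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item it holds that $|\E\varphi(Z^N)-\E\varphi(X_T)|\le C[\varphi]N^{-2}\log N$,
\item the quadratic Wasserstein distance on $\bH_0$ between the laws of $Z^N$ and $X_T$ satisfies $\cW_2(Z^N,X_T)\le CN^{-1}\sqrt{\log N}$, and
\item if $\varphi\in C^2$, then $N(\E\varphi(Y^N)-\E\varphi(X_T))$ converges to the number $\mathfrak c(\varphi)$ in \eqref{eq:c} below.
\end{enumerate}
\end{theorem}

Item (i) contains \cite[Theorem 1.1]{CJL}, since other wave speeds are covered by rescaling time. It removes the loss in the rate, admits nonlinear $f$ and $\sigma$, and needs only a Lipschitz gradient of $\varphi$. The approximation $Z^N$ is the Strang splitting \cite{Strang} of the equation, and its conjugacy to the first-order splitting \eqref{eq:euler} is classical; see \cite{HLW}. The content of item (ii) is that it keeps order two, up to a logarithm, under white noise. This is four times the strong rate. The next theorem shows that items (i) and (ii) are sharp, and its first item proves the conjecture of \cite{CJL}.

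\begin{theorem}\label{thm:lower}
In Theorem~\ref{thm:main} let $f=0$, let $\sigma(x)=b_0+b_1x$, and let $\xi$ be deterministic.
\begin{enumerate}[(i)]
\item If $b_1\ne0$ and $(b_0,\xi)\ne(0,0)$, then there is a bounded $\varphi\in C^\infty(\bH_0,\R)$, with bounded derivatives of all orders, such that $\lim_{N\to\infty}N|\E\varphi(Y^N)-\E\varphi(X_T)|>0$.
\item If $b_0=1$, $b_1=0$, $\xi=0$, and $T=1/2$, then there is $c>0$ such that for all $N\ge2$
\[
\sup_{[\varphi]\le1}|\E\varphi(Z^N)-\E\varphi(X_T)|\ge cN^{-2}\log N,\qquad \cW_2(Z^N,X_T)\ge cN^{-1}.
\]
\end{enumerate}
\end{theorem}

The proof does not use a Kolmogorov equation. Both schemes solve the original equation with Lebesgue measure in time replaced by a quadrature rule. We interpolate between such rules, in the spirit of Slepian's Gaussian interpolation \cite{Slepian}. The weak error then becomes the quadrature error of a random field $\Psi$, in which $\varphi'$ and $\varphi''$ are evaluated at a point that does not depend on the integration variables. After integration in space, a second difference of $\Psi$ in time with step $h$ becomes a mixed difference along the two characteristic directions. Such rectangular increments go back to Walsh's treatment of the equation \cite{Walsh86}. They have size $h$, although first differences have size $h^{1/2}$, and this gives item (i). For item (ii) we show that a sum of $h^{-2}$ mixed differences has size only $\log(1/h)$. Item (iii) follows from item (ii) and an inequality of Rio \cite{Rio} and Bo{\l}botowski \& Bouchitt\'e \cite{BB}.

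We do not know whether the factor $\sqrt{\log N}$ in item (iii) is needed, and we do not determine the Wasserstein rate of the unshifted approximation $Y^N$. The abstract framework of \cite[Section 3]{CJL} and the rougher initial data of \cite[Section 4]{CJL} are not covered here.

Section~\ref{sec:prelim} contains three auxiliary inequalities. In Section~\ref{sec:weak} we introduce the family of discretisations, establish moment bounds and strong estimates, and prove Theorem~\ref{thm:main} by means of the quadrature estimates in Propositions~\ref{prop:first} and~\ref{prop:second}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

\subsection{Setting}

\begin{setting}\label{set:1}
Assume the framework of Theorem~\ref{thm:main}. Put $e_k(y)=\sqrt2\sin(k\pi y)$. The norm $\|\cdot\|$ of $\bH_0$ is the one for which $(e_1,0),(0,\pi e_1),(e_2,0),(0,2\pi e_2),\dots$ is an orthonormal basis. We call this basis $\be_1,\be_2,\dots$ We write $\|\cdot\|_m$, $m\ge2$, for the norm in $L^m(\Omega)$, $\|\cdot\|_\tr$ for the trace norm, and $v\otimes w$ for the operator $\langle w,\cdot\rangle v$. Let $W(dq)$ be the white noise on $D=[0,T]\times[0,1]$ associated with $W$. Until the end of Section~\ref{sec:quad2}, constants $C$ depend only on $T$, $m$, $|f(0)|$, $|\sigma(0)|$, and the assumed bounds on the derivatives of $f$ and $\sigma$.
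\end{setting}

For predictable Hilbert space valued $U,V$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:bdg}
\Big\|\int_D\big(U(q)\,dq+V(q)\,W(dq)\big)\Big\|_m^2\le C\int_D\big(\|U(q)\|_m^2+\|V(q)\|_m^2\big)\,dq.
\end{equation}
We also refer to \eqref{eq:bdg} for its discrete version. There the $W_r\sim\mathcal N(0,w_r)$ are finitely many independent variables in a fixed order, $\sum_rw_r\le T$, and $U_r,V_r$ depend only on earlier variables. The bound for $\|\sum_r(w_rU_r+V_rW_r)\|_m^2$ is then $C\sum_rw_r(\|U_r\|_m^2+\|V_r\|_m^2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian sums with anticipating coefficients}

\begin{lemma}\label{lem:gauss}
Let $W_r\sim\mathcal N(0,w_r)$ be finitely many independent variables with $\sum_rw_r\le T$, and put $\partial_r=\partial/\partial W_r$. For a function $V$ of these variables let $\|V\|_{(j)}$ be the largest $L^2$ norm among $V$ and its partial derivatives of order at most $j$. If $\psi_r,\psi_{r,r'}$ are $C^2$ functions with polynomially bounded derivatives, then
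\[
\Big\|\sum_r\psi_rW_r\Big\|_2\le C\max_r\|\psi_r\|_{(1)},\qquad
\Big\|\sum_{r,r'}\psi_{r,r'}W_rW_{r'}\Big\|_2\le C\max_{r,r'}\|\psi_{r,r'}\|_{(2)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Put $S=\sum_r(\psi_rW_r-w_r\partial_r\psi_r)$. Gaussian integration by parts gives the Skorokhod isometry (see \cite[Section 1.3]{Nualart})
\[
\E S^2=\sum_rw_r\E\psi_r^2+\sum_{r,r'}w_rw_{r'}\E[\partial_{r'}\psi_r\,\partial_r\psi_{r'}].
\]
This yields the first inequality, which needs only $C^1$ coefficients. Since $\partial_{r'}\sum_r\psi_rW_r=\psi_{r'}+\sum_r(\partial_{r'}\psi_r)W_r$, it follows that $\|\sum_r\psi_rW_r\|_{(1)}\le C\max_r\|\psi_r\|_{(2)}$. In the double sum, apply this bound to the inner sum and the first inequality to the outer sum.
\end{proof}

\subsection{A trace norm estimate}

\begin{lemma}\label{lem:trace}
Let $B$ be a random matrix with rows $B_i$, $i\in\Z$, which vanish unless $1\le i\le n$. Assume that $\E|B_{i+l}-B_i|^2\le l$ for all $i\in\Z$, $l\in\N$. Then $\E\|B\|_\tr\le Cn\log(2n)$.
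\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Choose $L$ with $n<2^L\le2n$. Let $B^{(j)}$ have the rows $B_{2^j\lfloor i/2^j\rfloor}$, $0\le i<2^L$. Then $B^{(0)}=B$ and $B^{(L)}=0$. The difference $B^{(j)}-B^{(j+1)}$ is a sum of $2^{L-j-1}$ matrices of rank at most one, each made of $2^j$ copies of a row $B_{i+2^j}-B_i$. Each has expected trace norm at most $2^{j/2}2^{j/2}$. Hence $\E\|B\|_\tr\le L2^{L-1}$.
\end{proof}

\subsection{Test functions and the Wasserstein distance}

The next lemma is a variant of the inequality between the Wasserstein and Zolotarev distances in \cite{BB,Rio}. We include a short proof by the regularisation of Lasry \& Lions \cite{LL}.

\begin{lemma}\label{lem:wass}
Let $X,Z$ be square integrable $\bH_0$-valued random variables, and assume that $|\E\varphi(X)-\E\varphi(Z)|\le\delta[\varphi]$ whenever $[\varphi]<\infty$. Then $\cW_2(X,Z)\le\delta+2\sqrt{\delta(1+\E\|X\|+\delta)}$.
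\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wass}]
By projection we may work in $\R^d$. Linear test functions show that $v=\E X-\E Z$ satisfies $|v|\le\delta$. For bounded continuous $\psi$ put
\[
\psi_1(z)=\inf_y\big(\psi(y)+\tfrac12|z-y|^2\big),\qquad \varphi(x)=\sup_z\big(\psi_1(z)-|x-z|^2\big).
\]
Then $\psi_1\le\varphi\le\psi$, and $\varphi+|\cdot|^2$ is convex. The function
\[
\varphi(x)-|x|^2=\sup_z\big(\psi_1(z)-\tfrac12|z|^2-\tfrac12|z-2x|^2\big)
\]
is concave, because the expression in brackets is jointly concave. So $\operatorname{Lip}(\varphi')\le2$. Kantorovich duality \cite[Theorem 5.10]{Villani} gives
\[
\tfrac12\cW_2^2(X-v,Z)=\sup_\psi\big(\E\psi_1(X-v)-\E\psi(Z)\big)\le\sup_{\operatorname{Lip}(\varphi')\le2}\big(\E\varphi(X-v)-\E\varphi(Z)\big).
\]
As $X-v$ and $Z$ have the same mean, we may assume $\varphi'(0)=0$ in the last supremum. It is therefore at most $2\delta+2|v|(\E|X|+|v|)$. The triangle inequality finishes the proof.
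\end{proof}

\section{Weak convergence rates for semilinear stochastic wave equations}\label{sec:weak}

\subsection{Setting}

The following family of equations contains the exact solution, both schemes, and the auxiliary discretisations used in the proof. The fields $J(q)$ and $K(q)$ describe the first and second order response of the terminal state to an impulse at the point $q$.

\begin{setting}\label{set:2}
Assume Setting~\ref{set:1}, let $\xi$ be deterministic, and put $\varrho=1+\|\xi\|_{\bH_1}$ and $a=\sigma^2/2$. For $p=(t,x)$ and $q=(s,y)$ in $D$ put $q^\pm=s\pm y$ and $g(q)=e^{(T-s)\bA}(0,\delta_y)\in\bH_0$. Let $u^0(p)$ be the first component of $e^{t\bA}\xi$ at $x$, and let
\begin{equation}\label{eq:G}
G(p,q)=\tfrac12\sum_{n\in\Z}\big(\one_{\{|x-y-2n|<t-s\}}-\one_{\{|x+y-2n|<t-s\}}\big).
\end{equation}
Let $\kappa\colon[0,T]\to[0,T]$ be nondecreasing, let $\lambda\colon[0,1]\to[0,1]$ be measurable, and put $\Theta(s,y)=(\kappa(s),\lambda(y))$. Write $M(dr)=f(u(\Theta r))\,dr+\sigma(u(\Theta r))\,W(dr)$, and define $M',M''$ likewise with $(f',\sigma')$ and $(f'',\sigma'')$. Let $u,\eta,\zeta,X^\Theta,J,K$ be given by
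\begin{align}
u(p)&=u^0(p)+\int_DG(p,\Theta r)M(dr),& X^\Theta&=e^{T\bA}\xi+\int_Dg(\Theta r)M(dr),\label{eq:u}\\
\eta(p,q)&=G(p,q)+\int_DG(p,\Theta r)\eta(\Theta r,q)M'(dr),& J(q)&=g(q)+\int_Dg(\Theta r)\eta(\Theta r,q)M'(dr),\label{eq:eta}\\
\zeta(p,q)&=\int_DG(p,\Theta r)\Lambda_q(dr),& K(q)&=\int_Dg(\Theta r)\Lambda_q(dr),\label{eq:zeta}
\end{align}
where $\Lambda_q(dr)=\zeta(\Theta r,q)M'(dr)+\eta(\Theta r,q)^2M''(dr)$. For $\varphi\in C^2(\bH_0,\R)$ with $[\varphi]<\infty$ put
\begin{equation}\label{eq:Psi}
\Psi(q)=f(u(q))\,\varphi'(X^\Theta)J(q)+a(u(q))\big(\varphi''(X^\Theta)(J(q),J(q))+\varphi'(X^\Theta)K(q)\big).
\end{equation}
A superscript $\Theta$ is added to these fields when needed.
\end{setting}

The kernel $G$ is bounded, and $G(\Theta p,\Theta q)=0$ unless $s<t$. Picard iteration therefore gives unique solutions with bounded moments whose compositions with $\Theta$ are predictable. Since $G$ is the Dirichlet wave kernel, \eqref{eq:u} is the random field form of the mild equation; see \cite{DQ,Walsh86}. For $\lambda=\id$ the three choices
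\[
\kappa(s)=s,\qquad \kappa(s)=\tau\lfloor s/\tau\rfloor,\qquad \kappa(s)=\tau\lfloor s/\tau\rfloor+\tau/2\qquad(s<T)
\]
give $X^\Theta=X_T$, $X^\Theta=Y^N$, and $X^\Theta=Z^N$, respectively. The constant in Theorem~\ref{thm:main}(iv) is
\begin{equation}\label{eq:c}
\mathfrak c(\varphi)=\frac T2\int_0^1\E\big[\Psi^{\id}(0,y)-\Psi^{\id}(T,y)\big]\,dy.
\end{equation}
For random $\xi$, the expectation also averages over $\xi$.

\subsection{The linear wave equation in characteristic coordinates}

We embed $\bH_0$ isometrically in $L^2((0,2))$ by $(0,k\pi e_k)\mapsto\cos(k\pi(z-T))$ and $(e_k,0)\mapsto-\sin(k\pi(z-T))$. The wave group gives
\begin{equation}\label{eq:gcoef}
\langle g(q),(0,k\pi e_k)\rangle+\mathrm i\langle g(q),(e_k,0)\rangle=(k\pi)^{-1}e_k(y)e^{\mathrm ik\pi(T-s)}.
\end{equation}
Let $\mathsf s(z)=\sum_{k\ge1}\sin(k\pi z)/(k\pi)$. This is the $2$-periodic function which equals $(1-z)/2$ on $(0,2)$. By \eqref{eq:gcoef}, the value of $g(q)$ at $z$ is
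\begin{equation}\label{eq:g}
g_z(q)=2^{-1/2}\big(\mathsf s(z-q^-)-\mathsf s(z-q^+)\big).
\end{equation}
By d'Alembert's formula, $u^0(q)=\alpha_0(q^+)-\alpha_0(q^-)$ for a $2$-periodic function $\alpha_0$ with $\|\alpha_0\|_{H^1((0,2))}\le C\varrho$. Finally, \eqref{eq:G} can be written as
\begin{equation}\label{eq:Gchar}
G(p,q)=\tfrac12\sum_{|n|\le T+1}\big(\one_{\{p^+-q^+>2n\}}\one_{\{p^--q^->-2n\}}-\one_{\{p^+-q^->2n\}}\one_{\{p^--q^+>-2n\}}\big).
\end{equation}

For a function $\alpha$ on $[-1,T+1]$ put $\|\alpha\|_{BV}=\sup|\alpha|+\operatorname{Var}(\alpha)$. Let $\cV$ be the space of functions on $D$ which are finite sums $\gamma(q)=\sum_l\alpha_l(q^+)\beta_l(q^-)$ with $\alpha_l,\beta_l$ of bounded variation. Let $\|\gamma\|_\cV$ be the infimum of $\sum_l\|\alpha_l\|_{BV}\|\beta_l\|_{BV}$ over all such representations. This norm is submultiplicative.

\begin{lemma}\label{lem:kernel}
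Assume Setting~\ref{set:2}.
\begin{enumerate}[(i)]
\item The functions $G(p,\cdot)$, $G(\cdot,p)$, $g_z$, and $u^0/\varrho$ have $\cV$-norm at most $C$ and vanish on $[0,T]\times\{0,1\}$.
\item We have $\|g(q)-g(q')\|+\varrho^{-1}|u^0(q)-u^0(q')|\le C|q-q'|^{1/2}$ and $|\langle g(q),\be_k\rangle|\le C/k$.
\item If $|p-p'|+|s-s'|+\sup|\lambda-\id|\le d$, then
\[
\int_0^1|G(p,(s,\lambda(y)))-G(p',(s',y))|^2\,dy\le Cd.
\]
The same holds with the two arguments of $G$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Items (i) and (ii) can be read off from \eqref{eq:G}, \eqref{eq:gcoef}--\eqref{eq:Gchar}, and the formula for $u^0$. In item (iii), an indicator in \eqref{eq:Gchar} can change only if $y$ is within distance $Cd$ of one of at most $C$ points.
\end{proof}

\subsection{Moment bounds}

For a random field $v$ put $\|v\|_{\Theta,m}^2=\int_D\|v(\Theta r)\|_m^2\,dr$.

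\begin{lemma}\label{lem:apriori}
Assume Setting~\ref{set:2}.
\begin{enumerate}[(i)]
\item Let $v^0\circ\Theta$ and $v^1\circ\Theta$ be predictable, and let $v(p)=v^0(p)+\int_DG(p,\Theta r)\Lambda(dr)$ with $\Lambda(dr)=v(\Theta r)M'(dr)+v^1(\Theta r)M''(dr)$. Then
\[
\|v(p)-v^0(p)\|_m+\Big\|\int_Dg(\Theta r)\Lambda(dr)\Big\|_m\le C\big(\|v^0\|_{\Theta,m}+\|v^1\|_{\Theta,m}\big).
\]
\item We have $\|u(p)\|_m+\|X^\Theta\|_m\le C\varrho$ and $\|\eta(p,q)\|_m+\|\zeta(p,q)\|_m+\|J(q)\|_m+\|K(q)\|_m\le C$. In particular $\E|\Psi(q)|\le C[\varphi]\varrho^3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Put $E(t)=\sup_x\|(v-v^0)(\Theta(t,x))\|_m^2$. By \eqref{eq:bdg},
\[
E(t)\le C\big(\|v^0\|_{\Theta,m}^2+\|v^1\|_{\Theta,m}^2\big)+C\int_0^tE(s)\,ds.
\]
Gronwall's inequality and a second application of \eqref{eq:bdg} give item (i). The same argument and the linear growth of $f,\sigma$ bound $u$ and $X^\Theta$. For the other bounds apply item (i), first with $(v^0,v^1)=(G(\cdot,q),0)$ and then with $(v^0,v^1)=(0,\eta(\cdot,q)^2)$.
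\end{proof}

\subsection{Strong error estimates}

\begin{lemma}\label{lem:strong}
Assume Setting~\ref{set:2}, let $\Theta'=(\kappa',\id)$ with $\kappa'$ nondecreasing, and put $d=\sup|\Theta-\Theta'|$.
\begin{enumerate}[(i)]
\item We have $\|u^\Theta(p)-u^{\Theta'}(p')\|_m\le C\varrho(d+|p-p'|)^{1/2}$ and $\|X^\Theta-X^{\Theta'}\|_m\le C\varrho d^{1/2}$.
\item If $f'',\sigma''$ are Lipschitz continuous and $\Theta'=\id$, then
\[
\|J^\Theta(q)-J^{\id}(q')\|_m+\|K^\Theta(q)-K^{\id}(q')\|_m\le C\varrho(d+|q-q'|)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
Write the difference of the integrals in \eqref{eq:u} as
\[
\int_DG(p,\Theta r)(M^\Theta-M^{\Theta'})(dr)+\int_D\big(G(p,\Theta r)-G(p',\Theta'r)\big)M^{\Theta'}(dr).
\]
By \eqref{eq:bdg} and Lemmas~\ref{lem:kernel} and~\ref{lem:apriori}, the second term has $L^m$ norm at most $C\varrho(d+|p-p'|)^{1/2}$. So does $u^0(p)-u^0(p')$. Hence $E(t)=\sup_x\|u^\Theta(\Theta(t,x))-u^{\Theta'}(\Theta'(t,x))\|_m^2$ satisfies $E(t)\le C\varrho^2d+C\int_0^tE$, and therefore $E\le C\varrho^2d$. Inserting this in the same splitting, for general $p,p'$ and then with $g$ in place of $G$, proves item (i).

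For item (ii) put $\delta=d+|q-q'|$. Split the differences of the integrals in \eqref{eq:eta} into three parts, coming from the kernels, from the coefficients $f'(u),\sigma'(u)$, and from $\eta$. By item (i), Lemma~\ref{lem:apriori}, and H\"older's inequality, the first two parts have $L^m$ norm at most $C\varrho\delta^{1/2}$. Lemma~\ref{lem:kernel}(iii) controls the free term. Thus
\[
E(t)=\int_0^1\|\eta^\Theta(\Theta(t,x),q)-\eta^{\id}((t,x),q')\|_m^2\,dx
\]
satisfies $E(t)\le C\varrho^2\delta+C\int_0^tE$, and $E\le C\varrho^2\delta$. Using this bound with exponent $2m$ for the term $\eta^2$, we obtain the same bound for $\zeta$ in the same way. The splitting with $g$ in place of $G$ then gives the claim.
\end{proof}

\subsection{The weak error as a quadrature error}

We now discretise the noise in space as well. This reduces all differentiations to finite-dimensional calculus. The spatial mesh $\eps$ will tend to zero, and no constant depends on it.

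\begin{setting}\label{set:3}
Assume Setting~\ref{set:2}, let $N\ge2$ and $h=T/(2N)$, and let $\eps\in(0,1)$ satisfy $h/\eps\in\N$. The weights of the left point, midpoint, and trapezoidal rules with $N$ steps, placed on the nodes $0,h,\dots,2Nh$, are
\begin{gather*}
\mathsf L_N=(2h,0,2h,0,\dots,2h,0,0),\qquad \mathsf M_N=(0,2h,0,\dots,2h,0),\\
\mathsf T_N=(h,0,2h,0,\dots,2h,0,h).
\end{gather*}
Let $\omega=(\omega_0,\dots,\omega_{2N})$ be a convex combination of these vectors. Cut $[0,T]$ into consecutive intervals of lengths $\omega_0,\dots,\omega_{2N}$, and let $\kappa_\omega=nh$ on the interval with index $n$. Put $\lambda_\eps(y)=\min\{\eps\lceil y/\eps\rceil,1\}$, $\Theta=(\kappa_\omega,\lambda_\eps)$, and $\Phi_\eps(\omega)=\E\varphi(X^\Theta)$. Let
\[
Q=\{(nh,j\eps)\colon n\in\{0,\dots,2N\},\ j\in\N,\ j\eps<1\}
\]
be ordered lexicographically by $\prec$. For $r=(nh,y)\in Q$ put $w_r=\eps\omega_n$ and $W_r=W(\Theta^{-1}\{r\})$.
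\end{setting}

Here $\sup|\Theta-\id|\le Ch$, $w_r\le2h\eps$, and $\sum_rw_r\le T$. The $W_r\sim\mathcal N(0,w_r)$ are independent. Points mapped to the boundary do not contribute, by Lemma~\ref{lem:kernel}(i). So \eqref{eq:u} is the explicit recursion
\begin{equation}\label{eq:lattice}
u(p)=u^0(p)+\sum_{r\in Q}G(p,r)M_r,\qquad X^\Theta=e^{T\bA}\xi+\sum_{r\in Q}g(r)M_r,
\end{equation}
with $M_r=w_rf(u(r))+\sigma(u(r))W_r$. Equations \eqref{eq:eta} and \eqref{eq:zeta} likewise become sums with $M_r'$ and $M_r''$. Comparison with $\Theta'=(\kappa_\omega,\id)$ in Lemma~\ref{lem:strong}(i) gives
\begin{equation}\label{eq:holder}
\|u(p)-u(p')\|_m\le C\varrho(\eps+|p-p'|)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:interp}
Assume Setting~\ref{set:3}, let $\omega'$ be a second convex combination of $\mathsf L_N,\mathsf M_N,\mathsf T_N$, and let $\Psi_\theta$ be the field \eqref{eq:Psi} for the weights $(1-\theta)\omega+\theta\omega'$. Then
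\[
\Phi_\eps(\omega')-\Phi_\eps(\omega)=\int_0^1\eps\sum_{(nh,y)\in Q}(\omega_n'-\omega_n)\,\E\Psi_\theta(nh,y)\,d\theta.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Regard \eqref{eq:lattice} as a recursion with arbitrary weights $w\in[0,\infty)^Q$, and fix $q\in Q$. The value $u(q)$ depends on neither $w_q$ nor $W_q$, and $X^\Theta$ depends on them only through $M_q$. Given the other $W_r$, the variable $M_q$ is Gaussian with mean $w_qf(u(q))$ and variance $2w_qa(u(q))$.

Replace $M_q$ by $M_q+z$ and differentiate \eqref{eq:lattice} twice at $z=0$. The derivatives of $u$ solve the equations for $\eta(\cdot,q)$ and $\zeta(\cdot,q)$, so those of $X^\Theta$ are $J(q)$ and $K(q)$. The one-dimensional heat equation with drift now gives $\frac{\partial}{\partial w_q}\E\varphi(X^\Theta)=\E\Psi(q)$. All functions involved are continuous and polynomially bounded in $(W_r)$, locally uniformly in $w$. This justifies the differentiation and shows that the partial derivatives are continuous on $[0,\infty)^Q$. Integration along the segment proves the lemma.
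\end{proof}

The vector $\frac12(\mathsf M_N+\mathsf T_N)$ is the trapezoidal rule with $2N$ steps. Its differences from $\mathsf M_N$ and $\mathsf T_N$ both lead, up to sign, to the functional
\[
\nu(V)=\frac{h\eps}2\sum_{\substack{(nh,y)\in Q\\ n\text{ odd}}}\big(V((n+1)h,y)-2V(nh,y)+V((n-1)h,y)\big).
\]
A \emph{cell} is a point $c=(nh,y)\in Q$ with $n$ odd and $h<y<1-h$. Its four \emph{corners} are the points of $Q$ with characteristic coordinates $(c^+\pm h,c^-\pm h)$. Let $\Delta_+V$ denote a difference of $V$ between two corners that differ only in $q^+$, define $\Delta_-V$ likewise with $q^-$, and put
\[
\Box_cV=V((n+1)h,y)+V((n-1)h,y)-V(nh,y+h)-V(nh,y-h).
\]
Let $\bar V$ be the bilinear interpolant of the four corner values, parametrised by $(\theta_+,\theta_-)\in[0,1]^2$, and put $\partial_\pm=\partial/\partial\theta_\pm$. We suppress the dependence of $\bar V$ on $c$. Then $\partial_\pm\bar V$ is a convex combination of differences $\Delta_\pm V$, and $\partial_+\partial_-\bar V=\Box_cV$. For every $C^2$ map $\Xi$,
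\begin{equation}\label{eq:chain}
\Box_c\,\Xi(V)=\int_{[0,1]^2}\big(\Xi'(\bar V)\,\Box_cV+\Xi''(\bar V)(\partial_+\bar V,\partial_-\bar V)\big)\,d\theta_+\,d\theta_-.
\end{equation}

Sort the cells into $2h/\eps$ classes $\cC$ according to the value of $y$ modulo $2h$. Each class has at most $Ch^{-2}$ elements. Shifting the summation variable $y$ by $\pm h$ gives
\begin{equation}\label{eq:nu}
\nu(V)=h^2\operatorname*{av}_{\cC}\sum_{c\in\cC}\Box_cV+\sum_{q\in Q_\partial}\mu_qV(q),\qquad |\mu_q|\le h\eps,\qquad\sum_{q\in Q_\partial}|\mu_q|\le Ch.
\end{equation}
Here $\operatorname{av}$ is the average over the classes, and $Q_\partial=\{(s,y)\in Q\colon\min\{y,1-y\}\le2h\}$.

\subsection{A quadrature estimate of first order}

\begin{proposition}\label{prop:first}
Assume Setting~\ref{set:3}. Then $|\nu(\E\Psi)|\le C[\varphi]\varrho^4h$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
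By \eqref{eq:nu} and Lemma~\ref{lem:apriori}(ii), it suffices to show that $\E|\Box_c\Psi|\le C[\varphi]\varrho^4h$ for every cell $c$. Put $I_\pm=[c^\pm-h,c^\pm+h]+2\Z$, and let $A_\pm$ be the set of $r\in Q$ with $r^+\in I_\pm$ or $r^-\in I_\pm$. Each time level contains at most $Ch/\eps$ points of $A_\pm$.

The sets $I_+$ and $I_-$ are disjoint, because $2h<c^+-c^-<2-2h$. A point of $A_+\cap A_-$ thus has one characteristic coordinate in $I_+$ and the other in $I_-$. So $A_+\cap A_-$ is covered by at most $C$ sets of diameter $Ch$. Since $w_r\le2h\eps$, we obtain
\begin{equation}\label{eq:mass}
\sum_{r\in A_\pm}w_r\le Ch,\qquad\sum_{r\in A_+\cap A_-}w_r\le Ch^2.
\end{equation}
By \eqref{eq:Gchar}, both $\gamma=G(r,\cdot)$ and $\gamma=G(\cdot,r)$ satisfy
\[
|\Delta_\pm\gamma|\le C\one_{A_\pm}(r),\qquad|\Box_c\gamma|\le C\one_{A_+\cap A_-}(r).
\]
Also $\Box_cu^0=0$ and $\Box_cg=0$. We claim that
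\begin{equation}\label{eq:regular}
\|\Delta_\pm V\|_m\le Ch^{1/2},\qquad\|\Box_cV\|_m\le Ch\qquad\text{for }V\in\{u/\varrho,J,K\}.
\end{equation}
For $u$ this follows from \eqref{eq:holder}, and from \eqref{eq:lattice}, \eqref{eq:bdg}, and \eqref{eq:mass}. Equation \eqref{eq:eta} is linear in $(G(\cdot,q),g(q))$. Taking differences in $q$ and using Lemmas~\ref{lem:kernel}(ii) and~\ref{lem:apriori}(i), we get \eqref{eq:regular} for $J$, together with
\[
\|\Delta_\pm\eta(r,\cdot)\|_m\le C(\one_{A_\pm}(r)+h^{1/2}),\qquad\|\Box_c\eta(r,\cdot)\|_m\le C(\one_{A_+\cap A_-}(r)+h).
\]
By \eqref{eq:chain} and H\"older's inequality,
\begin{align*}
\|\Delta_\pm(\eta(r,\cdot)^2)\|_m&\le C(\one_{A_\pm}(r)+h^{1/2}),\\
\|\Box_c(\eta(r,\cdot)^2)\|_m&\le C(\one_{A_+}(r)+h^{1/2})(\one_{A_-}(r)+h^{1/2}).
\end{align*}
By \eqref{eq:mass}, the right-hand sides have $\ell^2(w)$ norms at most $Ch^{1/2}$ and $Ch$. Equation \eqref{eq:zeta} is linear in $\eta(\cdot,q)^2$, so Lemma~\ref{lem:apriori}(i) gives \eqref{eq:regular} for $K$.

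In \eqref{eq:Psi}, the derivatives $\varphi'(X^\Theta)$ and $\varphi''(X^\Theta)$ do not depend on $q$. They satisfy $\|\varphi'(X^\Theta)\|_2\le C[\varphi]\varrho$ and $\|\varphi''\|\le[\varphi]$. The functions $a'$ and $a''$ grow at most linearly. Hence \eqref{eq:chain} with $V=(u,J,K)$, \eqref{eq:regular}, and H\"older's inequality give the required bound.
\end{proof}

\subsection{A quadrature estimate of second order}\label{sec:quad2}

Throughout this subsection we assume Setting~\ref{set:3}, and $f,\sigma\in C^4(\R)$ have bounded derivatives of orders one to four. The first lemma provides the cancellation between cells.

\begin{lemma}\label{lem:cells}
Fix a class $\cC$ and a point $(\theta_+,\theta_-)\in[0,1]^2$. Let $F\in\{f',f'',a',a''\}$, let $\|\chi\|_\cV\le1$, and let $x_c\in[-1,1]$ be deterministic. Let $P_c$ be one of the expressions $\Box_cu$, $\partial_+\bar u\,\partial_-\bar u$, $\partial_+\bar u\,\partial_-\bar\chi$, $\partial_-\bar u\,\partial_+\bar\chi$. Then $\|\sum_{c\in\cC}x_cF(\bar u)P_c\|_2\le C\varrho^5$.
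\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
The pairs $(c^+,c^-)$, $c\in\cC$, are distinct points of a product of two arithmetic progressions with step $2h$. Hence for $\gamma,\gamma'\in\cV$
\begin{equation}\label{eq:summable}
\sum_{c\in\cC}|\Box_c\gamma|\le\|\gamma\|_\cV,\qquad\sum_{c\in\cC}|\partial_+\bar\gamma|\,|\partial_-\bar\gamma'|\le\|\gamma\|_\cV\|\gamma'\|_\cV.
\end{equation}
Indeed, for products $\gamma=\alpha(q^+)\beta(q^-)$ and $\gamma'=\alpha'(q^+)\beta'(q^-)$ the two sums are at most $\operatorname{Var}(\alpha)\operatorname{Var}(\beta)$ and $\operatorname{Var}(\alpha)\sup|\beta|\sup|\alpha'|\operatorname{Var}(\beta')$.

Insert \eqref{eq:lattice} into $P_c$. By \eqref{eq:summable} and Lemma~\ref{lem:kernel}(i), the sum to be estimated takes the form
\begin{equation}\label{eq:form}
\varrho^2\psi+\varrho\sum_r\psi_rM_r+\sum_{r,r'}\psi_{r,r'}M_rM_{r'}.
\end{equation}
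Each of $\psi,\psi_r,\psi_{r,r'}$ is a linear combination of the variables $F(\bar u)$, $c\in\cC$, with deterministic coefficients whose absolute values add up to at most $C$.

Next we bound derivatives with respect to the noise. We have $\partial_ru(p)=\sigma(u(r))\eta(p,r)$, so $\|\partial_ru(p)\|_m\le C\varrho$. The field $\partial_r\partial_{r'}u$ solves the equation of Lemma~\ref{lem:apriori}(i) with $v^1=\partial_ru\,\partial_{r'}u$ and
\[
v^0(p)=G(p,r)\sigma'(u(r))\partial_{r'}u(r)+G(p,r')\sigma'(u(r'))\partial_ru(r').
\]
So $\|\partial_r\partial_{r'}u(p)\|_m\le C\varrho^2$. The functions $F,f,\sigma$ and their first two derivatives grow at most linearly. Therefore every derivative of order $j\le2$ of $F(\bar u)$, $f(u(r))$, or $\sigma(u(r))$ has $L^m$ norm at most $C\varrho^{1+j}$. A product of three factors, each of this kind or equal to $\varrho$, thus has $\|\cdot\|_{(2)}$ norm at most $C\varrho^5$. Now substitute $M_r=w_rf(u(r))+\sigma(u(r))W_r$ in \eqref{eq:form}, and use Lemma~\ref{lem:gauss} and $\sum_rw_r\le T$.
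\end{proof}

\begin{lemma}\label{lem:scalar}
Let $F\in\{f,a\}$, and let $\chi\in\cV$ vanish on $[0,T]\times\{0,1\}$. Then
\[
\|\nu(F(u)\chi)\|_2\le C\varrho^5h^2\|\chi\|_\cV.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
By \eqref{eq:chain}, $\Box_c(F(u)\chi)$ is the integral over $[0,1]^2$ of
\[
F(\bar u)\Box_c\chi+F'(\bar u)\big(\bar\chi\,\Box_cu+\partial_+\bar u\,\partial_-\bar\chi+\partial_-\bar u\,\partial_+\bar\chi\big)+F''(\bar u)\bar\chi\,\partial_+\bar u\,\partial_-\bar u.
\]
So \eqref{eq:summable} and Lemma~\ref{lem:cells} bound the first term in \eqref{eq:nu}.

For the second term let $y\le2h$. The characteristic coordinates of $(nh,y)$ and $(nh,0)$ lie in the intervals $[nh-2h,nh+2h]$, which have bounded overlap. Hence
\[
\sum_n|\chi(nh,y)|=\sum_n|\chi(nh,y)-\chi(nh,0)|\le C\|\chi\|_\cV.
\]
The same argument applies near $y=1$. There are at most $Ch/\eps$ such values of $y$, so $\sum_{q\in Q_\partial}|\mu_q\chi(q)|\le Ch^2\|\chi\|_\cV$. Since $\|F(u(q))\|_2\le C\varrho^2$, the claim follows.
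\end{proof}

Let $\Pi$ be the orthogonal projection onto the span of $\be_1,\dots,\be_{N^4}$. Every operator $S$ on $\bH_0$ satisfies
\begin{equation}\label{eq:columns}
\|\Pi S^*\Pi\|_\tr=\|\Pi S\Pi\|_\tr\le\sum_{k\le N^4}\|S\be_k\|.
\end{equation}

\begin{lemma}\label{lem:gg}
We have $\E\|\Pi\,\nu(a(u)\,g\otimes g)\,\Pi\|_\tr\le C\varrho^5h^2\log N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gg}]
On $Q_\partial$ we have $\|g\|^2\le Ch$ by Lemma~\ref{lem:kernel}. So the second term in \eqref{eq:nu} contributes at most $C\varrho^2h^2$. Since $\Box_cg=0$, the operator $\Box_c(a(u)\,g\otimes g)$ is the integral over $[0,1]^2$ of $S_c+S_c^*$, where
\begin{align*}
S_c&=U_c\otimes\bar g+a(\bar u)\,\partial_+\bar g\otimes\partial_-\bar g,\\
U_c&=a'(\bar u)\big(\partial_+\bar u\,\partial_-\bar g+\partial_-\bar u\,\partial_+\bar g\big)+\tfrac12\big(a'(\bar u)\Box_cu+a''(\bar u)\partial_+\bar u\,\partial_-\bar u\big)\bar g.
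\end{align*}
Fix $\cC$ and $(\theta_+,\theta_-)$. It suffices to show that $\E\|\Pi\sum_{c\in\cC}S_c\Pi\|_\tr\le C\varrho^5\log N$.

The numbers $k\langle\bar g,\be_k\rangle$ and $k\langle\bar g,\be_k\rangle\bar g_z$ are bounded. Apply Lemma~\ref{lem:cells} with these numbers as $x_c$ and with $\chi=g_z$, up to constant factors, and integrate over $z\in(0,2)$. This gives $\|\sum_cU_c\langle\bar g,\be_k\rangle\|_2\le C\varrho^5/k$. By \eqref{eq:columns}, the terms $U_c\otimes\bar g$ contribute at most $C\varrho^5\log N$.

For the remaining terms, fix a cell $c_0=(s_0,y_0)\in\cC$ and write $(c^+,c^-)=(c_0^++2hi,c_0^-+2hj)$. Then $\cC$ corresponds to the pairs $(i,j)\in\Z^2$ such that
\begin{equation}\label{eq:region}
i+j\text{ is even},\qquad0<s_0+h(i+j)<T,\qquad h<y_0+h(i-j)<1-h.
\end{equation}
By \eqref{eq:g}, $v_i=\partial_+\bar g$ depends only on $i$, and $v_j'=\partial_-\bar g$ depends only on $j$. Moreover $\sum_i|v_i(z)|\le C$ and $\|v_i\|_{L^1}\le Ch$. The Cauchy--Schwarz inequality gives $\|\sum_ix_iv_i\|^2\le Ch\sum_ix_i^2$, and the same holds for the $v_j'$. Put $B_{ij}=a(\bar u)$ if \eqref{eq:region} holds, and $B_{ij}=0$ otherwise. Then
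\[
\Big\|\sum_{i,j}B_{ij}\,v_i\otimes v_j'\Big\|_\tr\le Ch\|B\|_\tr.
\]

Compare the rows $i$ and $i+2l$ of $B$. There are at most $CN$ indices $j$ for which both pairs satisfy \eqref{eq:region}. For these, $\|B_{i+2l,j}-B_{ij}\|_2\le C\varrho^2(lh)^{1/2}$ by \eqref{eq:holder}. There are at most $Cl$ indices for which exactly one pair does, and for these the difference has $L^2$ norm at most $C\varrho^2$. Hence $\E|B_{i+2l}-B_i|^2\le C\varrho^4l$. Lemma~\ref{lem:trace}, applied separately to the even and the odd rows, gives $\E\|B\|_\tr\le C\varrho^2N\log N$. As $hN=T/2$, this is the required bound.
\end{proof}

It remains to pass from $g$ to the anticipating fields $J$ and $K$. The point is that their quadrature errors solve linear equations with predictable coefficients.

\begin{proposition}\label{prop:second}
We have $|\nu(\E\Psi)|\le C[\varphi]\varrho^6h^2\log N$.
\end{proposition}

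\begin{proof}[Proof of Proposition~\ref{prop:second}]
Put $\delta=\varrho^5h^2$ and $\bR=\nu(a(u)\,J\otimes J)$. By \eqref{eq:Psi},
\[
\nu(\Psi)=\varphi'(X^\Theta)\big(\nu(f(u)J)+\nu(a(u)K)\big)+\tr\big(\varphi''(X^\Theta)\bR\big).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:three}
\|\nu(f(u)J)\|_2\le C\delta,\qquad\|\nu(a(u)K)\|_2\le C\delta,\qquad\E\|\bR\|_\tr\le C\delta\log N.
\end{equation}
The quantities $G(r,q)$, $\eta(r,q)$, and $\zeta(r,q)$ vanish unless $q$ lies on an earlier time level than $r$. This makes all the integrands below predictable.

\emph{Step 1.} The field $v(p)=\nu(f(u)\eta(p,\cdot))$ solves the equation of Lemma~\ref{lem:apriori}(i) with $v^0(p)=\nu(f(u)G(p,\cdot))$ and $v^1=0$. Moreover
\[
\nu(f(u)J)=\nu(f(u)g)+\sum_rg(r)v(r)M_r'.
\]
Lemma~\ref{lem:scalar}, with $\chi=G(p,\cdot)$ and $\chi=g_z$, gives $\|v^0(p)\|_2+\|\nu(f(u)g)\|_2\le C\delta$. The first bound in \eqref{eq:three} follows.

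\emph{Step 2.} Put $G_r=G(r,\cdot)$, and let $\Gamma$ consist of all $G_r$ and all $g_z$. Adjoin a largest element $\infty$ to $Q$. For $\gamma,\gamma'\in\Gamma$ and $r\in Q\cup\{\infty\}$ define
\[
\eta_r^\gamma(q)=\gamma(q)+\sum_{r'\prec r}\gamma(r')\eta(r',q)M_{r'}',\qquad R_r(\gamma,\gamma')=\nu\big(a(u)\eta_r^\gamma\eta_r^{\gamma'}\big).
\]
Then $\eta_r^{G_r}=\eta(r,\cdot)$, and $\eta_\infty^{g_z}(q)$ is the value of $J(q)$ at $z$. The discrete product rule gives
\begin{equation}\label{eq:R}
\begin{split}
R_r(\gamma,\gamma')={}&\nu(a(u)\gamma\gamma')+\sum_{r'\prec r}\big(\gamma(r')R_{r'}(G_{r'},\gamma')+\gamma'(r')R_{r'}(G_{r'},\gamma)\big)M_{r'}'\\
&+\sum_{r'\prec r}\gamma(r')\gamma'(r')R_{r'}(G_{r'},G_{r'})(M_{r'}')^2.
\end{split}
\end{equation}
The variable $R_r(G_r,\gamma)$ depends only on the $W_{r'}$ with $r'\prec r$. Also $(M_r')^2\le C(w_r^2+W_r^2)$, so
\[
\|R_r(G_r,G_r)(M_r')^2\|_2\le Cw_r\|R_r(G_r,G_r)\|_2.
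\]
The first term in \eqref{eq:R} has $L^2$ norm at most $C\delta$, by Lemma~\ref{lem:scalar} with $\chi=\gamma\gamma'$. By \eqref{eq:bdg}, the numbers $E_r=\sup_{\gamma,\gamma'}\|R_r(\gamma,\gamma')\|_2^2$ therefore satisfy $E_r\le C\delta^2+C\sum_{r'\prec r}w_{r'}E_{r'}$. The discrete Gronwall inequality yields
\begin{equation}\label{eq:Rbound}
\|R_r(\gamma,\gamma')\|_2\le C\delta.
\end{equation}

The field $\nu(a(u)\zeta(p,\cdot))$ solves the equation of Lemma~\ref{lem:apriori}(i) with $v^0=0$ and $v^1(r)=R_r(G_r,G_r)$. The corresponding integral of $g$ is $\nu(a(u)K)$. So \eqref{eq:Rbound} gives the second bound in \eqref{eq:three}.

\emph{Step 3.} Lemma~\ref{lem:kernel}(ii) gives $\|(\id-\Pi)g(q)\|\le CN^{-2}$. By \eqref{eq:eta} and \eqref{eq:bdg}, also $\|(\id-\Pi)J(q)\|_m\le CN^{-2}$. The total variation of $\nu$ is at most $T$, so $\E\|\bR-\Pi\bR\Pi\|_\tr\le C\delta$.

Let $\rho_r\in\bH_0$ be the function $z\mapsto R_r(G_r,g_z)$. Then $\|\rho_r\|_2\le C\delta$ by \eqref{eq:Rbound}. Identity \eqref{eq:R} with $r=\infty$, $\gamma=g_z$, and $\gamma'=g_{z'}$ reads
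\[
\bR=\nu(a(u)\,g\otimes g)+S+S^*+\sum_rR_r(G_r,G_r)(M_r')^2\,g(r)\otimes g(r),\qquad S=\sum_r\rho_r\otimes g(r)\,M_r'.
\]
The expected trace norm of the last term of $\bR$ is at most $C\delta\sum_rw_r\le C\delta$. By \eqref{eq:bdg} and Lemma~\ref{lem:kernel}(ii) we have $\|S\be_k\|_2\le C\delta/k$. Hence $\E\|\Pi(S+S^*)\Pi\|_\tr\le C\delta\log N$ by \eqref{eq:columns}. Lemma~\ref{lem:gg} bounds the remaining term, and the third bound in \eqref{eq:three} follows.
\end{proof}

\subsection{Weak error estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first take $\xi$ deterministic and $\varphi\in C^2$. Put $\Phi(\omega)=\E\varphi(X^{(\kappa_\omega,\id)})$. Then $\Phi(\mathsf L_N)=\E\varphi(Y^N)$ and $\Phi(\mathsf M_N)=\E\varphi(Z^N)$. Lemma~\ref{lem:strong}(i) gives
\begin{equation}\label{eq:limits}
|\Phi_\eps(\omega)-\Phi(\omega)|\le C[\varphi]\varrho^2\eps^{1/2},\qquad\lim_{N\to\infty}\Phi(\mathsf T_N)=\E\varphi(X_T).
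\end{equation}
Put $\delta_N=N^{-1}$ for $C^2$ coefficients and $\delta_N=N^{-2}\log N$ for $C^4$ coefficients. The weights $\frac12(\mathsf M_N+\mathsf T_N)$ and $\mathsf T_{2N}$ define the same map $\kappa$. Apply Lemma~\ref{lem:interp} and Proposition~\ref{prop:first} or~\ref{prop:second}, and let $\eps\to0$. This yields
\[
|\Phi(\mathsf T_N)-\Phi(\mathsf T_{2N})|+|\Phi(\mathsf M_N)-\Phi(\mathsf T_{2N})|\le C[\varphi]\varrho^6\delta_N.
\]
Summing over $N,2N,4N,\dots$, we obtain
\begin{equation}\label{eq:trap}
|\Phi(\mathsf T_N)-\E\varphi(X_T)|+|\Phi(\mathsf M_N)-\E\varphi(X_T)|\le C[\varphi]\varrho^6\delta_N.
\end{equation}
This proves item (ii).

Since $\mathsf L_N-\mathsf T_N=(h,0,\dots,0,-h)$, Lemma~\ref{lem:interp} also gives
\begin{equation}\label{eq:ends}
\Phi_\eps(\mathsf L_N)-\Phi_\eps(\mathsf T_N)=\frac T{2N}\int_0^1\!\!\int_0^1\E\big[\Psi_\theta(0,\lambda_\eps(y))-\Psi_\theta(T,\lambda_\eps(y))\big]\,dy\,d\theta.
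\end{equation}
Here we used that $\Psi_\theta$ vanishes on the lateral boundary. The integrand is bounded by $C[\varphi]\varrho^3$. Together with \eqref{eq:limits} and \eqref{eq:trap}, this proves item (i).

For item (iv) choose $\eps\le N^{-4}$. By \eqref{eq:limits} and \eqref{eq:trap}, the weak error of $Y^N$ differs from \eqref{eq:ends} by $O(N^{-2}\log N)$. As $N\to\infty$, the maps $\Theta$ converge uniformly to the identity. By Lemmas~\ref{lem:apriori} and~\ref{lem:strong}, and since $\varphi''$ is bounded and continuous, $\E\Psi_\theta(s,\lambda_\eps(y))\to\E\Psi^{\id}(s,y)$ for $s\in\{0,T\}$. Bounded convergence gives the limit \eqref{eq:c}.

A general $\varphi$ with $[\varphi]<\infty$ is a pointwise limit of functions $\varphi_n\in C^2$ with $[\varphi_n]\le2[\varphi]$, obtained by finite-dimensional projection and mollification. These have uniformly quadratic growth, so items (i) and (ii) extend to $\varphi$. For random $\xi$ we condition on $\mathbb F_0$ and use $\E\varrho^6<\infty$, with dominated convergence for item (iv). Finally, item (iii) follows from item (ii) and Lemma~\ref{lem:wass}.
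\end{proof}

\section{Lower bounds for the hyperbolic Anderson model}\label{sec:lower}

\subsection{The exponential Euler scheme}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We use Setting~\ref{set:2} with $\Theta=\id$ and write $\xi=(\xi_1,\xi_2)$. Here $K=0$ and $J(T,y)=g(T,y)$. For $\varphi(x)=\langle x,\be\rangle^2$ with $\be\in\bH_0$, formula \eqref{eq:c} becomes
\[
\mathfrak c(\varphi)=\frac T2\int_0^1\Big(\sigma(\xi_1(y))^2\,\E\langle J(0,y),\be\rangle^2-\E[\sigma(u(T,y))^2]\,\langle g(T,y),\be\rangle^2\Big)dy.
\]
By \eqref{eq:gcoef}, $\langle g(r),\be_1\rangle\ne0$ for almost every $r\in D$.

Suppose first that $\sigma\circ\xi_1\not\equiv0$, and take $\be=\be_1$. Then $\langle g(T,y),\be\rangle=0$. It\^o's isometry, applied to both equations in \eqref{eq:eta}, gives
\[
\E\langle J(0,y),\be_1\rangle^2\ge b_1^2\int_D\langle g(r),\be_1\rangle^2\,G(r,(0,y))^2\,dr.
\]
This is positive for $0<y<1$, because $G(\cdot,(0,y))=1/2$ on a small triangle with vertex $(0,y)$. Hence $\mathfrak c(\varphi)>0$.

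Suppose next that $\sigma\circ\xi_1\equiv0$. As $\xi_1$ is continuous and $\xi_1(0)=0$, this forces $b_0=0$. So $\xi\ne0$ and $u^0\not\equiv0$. Take $\be=\be_2$, for which $\langle g(T,y),\be\rangle=e_1(y)/\pi$. It\^o's isometry, $\E u(r)^2\ge u^0(r)^2$, and Bessel's inequality give
\[
\int_0^1\E u(T,y)^2\,dy\ge b_1^2\int_D\int_0^1G((T,y),r)^2\,dy\;u^0(r)^2\,dr\ge b_1^2\int_D\langle g(r),\be_1\rangle^2u^0(r)^2\,dr>0.
\]
Hence $\mathfrak c(\varphi)<0$.

To obtain a bounded test function, choose $\psi\in C_c^\infty(\R)$ with $\psi(z)=z^2$ on $[-1,1]$, and put $\varphi_R(x)=R^2\psi(\langle x,\be\rangle/R)$. As $R\to\infty$, $\varphi_R''\to\varphi''$ pointwise and boundedly. Only second derivatives enter $\mathfrak c$ in the present case, so $\mathfrak c(\varphi_R)\to\mathfrak c(\varphi)\ne0$. Theorem~\ref{thm:main}(iv), applied to $\varphi_R$ with large $R$, proves the claim.
\end{proof}

A nonlinear test function is necessary here. For $f=0$ we have $\E Y^N=e^{T\bA}\xi=\E X_T$, so the weak error vanishes for linear $\varphi$.

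\subsection{The shifted scheme}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Put $z_k(x)=\langle x,(0,k\pi e_k)\rangle+\mathrm i\langle x,(e_k,0)\rangle$, and recall that $\tau=1/(2N)$. For $k\le N$, \eqref{eq:gcoef} and It\^o's isometry give
\[
\E z_k(X_T)^2=\frac{e^{\mathrm ik\pi T}\sin(k\pi T)}{(k\pi)^2}\cdot\frac1{k\pi},\qquad
\E z_k(Z^N)^2=\frac{e^{\mathrm ik\pi T}\sin(k\pi T)}{(k\pi)^2}\cdot\frac\tau{\sin(k\pi\tau)}.
\]
The function $\varphi=\frac12\sum_{k\le N}\sin(k\pi T)\operatorname{Re}(e^{-\mathrm ik\pi T}z_k^2)$ satisfies $[\varphi]\le1$. Since $1/\sin x-1/x\ge x/6$ on $(0,\pi)$ and $T=1/2$,
\[
\E\varphi(Z^N)-\E\varphi(X_T)\ge\frac{\tau^2}{12\pi}\sum_{k\le N,\ k\text{ odd}}\frac1k\ge cN^{-2}\log N.
\]

For the second bound take $k=2N$. Then $\cos(k\pi(T-s))=0$ at every midpoint $s=(n+\frac12)\tau$, so $\operatorname{Re}z_k(Z^N)=0$. On the other hand, $\operatorname{Re}z_k(X_T)$ is centred Gaussian with standard deviation $1/(4\pi N)$. As $\operatorname{Re}z_k$ is $1$-Lipschitz, $\cW_2(Z^N,X_T)\ge1/(4\pi N)$.
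\end{proof}

\end{document}
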